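\documentclass[12pt]{amsart}

\title[Smooth weak deformation retractions]{Smooth weak deformation retractions without commutative control data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\calclayout

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\S}{\mathcal{S}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand\norm[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim_nn}{Claim}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
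\newtheorem*{question}{Question}

\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm}{\thistheoremname}
\newenvironment{namedthm}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm}}
  {\end{genericthm}}

\begin{document}

\begin{abstract}
Zimhony proved that a closed stratified subset which is smoothly locally trivial with conical fibers is an equivariant smooth weak deformation retract of a neighbourhood. He deduced the same for the zero level set of a momentum map and for the critical set of its norm square. We give a short proof of these results which uses no control data. It requires only that the Euler vector field around each stratum be tangent to the strata and to one sphere bundle around each lower stratum, and a Gram--Schmidt type formula achieves this. A final section, not needed for the retraction, recovers Zimhony's commutative control data by a single induction.
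\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Fix a smooth action of a compact Lie group $G$ on a manifold $M$. A closed invariant set $C\subset M$ is a \textbf{$G$-equivariant neighbourhood smooth weak deformation retract} if there are an invariant open set $U\supset C$ and a smooth equivariant homotopy $F:[0,1]\times M\to M$ such that, for all $t$,
\begin{equation}\label{goal}
F^0=\Id,\qquad F^t(C)\subset C,\qquad F^t(U)\subset U,\qquad F^1(U)\subset C.
\end{equation}
The map $F^1$ is then a smooth equivariant homotopy inverse to $C\hookrightarrow U$. One cannot ask it to fix $C$ pointwise, since smooth retracts have no singularities.

For a Hamiltonian action with momentum map $\mu$, such a homotopy inverse was conjectured for $\Crit\norm{\mu}^2$ by Harada and Karshon \cite[Remark~4.23]{HaK}, and for $\mu^{-1}(0)$ by Holm and Karshon \cite[Remark~8.2]{HoK}. Continuous retractions were available from gradient flows \cite{Ler}. They can also be built from Mather's control data \cite{Mat}, as in the work of Goresky \cite{Gor} and of Pflaum and Wilkin \cite{PW}.

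Zimhony \cite{Zim} settled both conjectures. One induction over the strata gives him control data whose scalar multiplications preserve strata. A second induction makes these multiplications commute, and a third produces $F$. The first two, with their preparations, take up most of the proof. This suggests the following.

\begin{question}
How compatible must the tubular neighbourhoods of the strata be in order to give a homotopy as in (\ref{goal})?
\end{question}

\subsection{Results and methods}
We show that very little compatibility is needed, and obtain a short proof of Zimhony's theorems. Neither $M$ nor $C$ is assumed compact, $G$ may be disconnected, and $\mu$ need not be proper.

\begin{namedthm}{Theorem \ref{main_thm}}
Let $C\subset M$ be closed, with a $G$-invariant stratification that is smoothly locally trivial with conical fibers. Then there exist $U$ and $F$ as in (\ref{goal}), with $U$ inside any prescribed neighbourhood of $C$.
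\end{namedthm}

\begin{namedthm}{Theorem \ref{momentum_thm}}
In a Hamiltonian $G$-space, $\mu^{-1}(0)$ and $\Crit\norm{\mu}^2$ have such stratifications. Hence both are $G$-equivariant neighbourhood smooth weak deformation retracts.
\end{namedthm}

As in \cite{Zim}, we obtain tubular neighbourhoods from Euler-like vector fields tangent to the strata, and collapse them in order of decreasing dimension. Write $E_d$ and $\rho_d$ for the Euler vector field and the squared norm around the strata of dimension $d$. The simplification comes from two observations.
\begin{itemize}
\item By the time the $d$th neighbourhood is collapsed, $U$ has already been moved into $C\cup\bigcup_{i\leq d}\{\rho_i<1\}$. The collapse has to preserve only this set, and its effect on the neighbourhoods of higher strata is irrelevant. So, besides tangency to the strata, it suffices that $E_d$ be tangent to the hypersurfaces $\{\rho_i=1\}$ for $i<d$.
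\item These conditions form a triangular system, because $E_i$ is transverse to the $i$th hypersurface and tangent to the earlier ones. We solve it by subtracting multiples of $E_0,\dots,E_{d-1}$ in turn.
\end{itemize}
Thus the scalar multiplications need not commute, and the projections need not satisfy Mather's relations. We use no Whitney regularity or submersion lemma, we do not separate the neighbourhoods of incomparable strata, and we never modify a neighbourhood once it is chosen.

Two outside results are used: the tubular neighbourhood theorem for Euler-like vector fields of Bursztyn, Lima and Meinrenken, and, for Theorem \ref{momentum_thm}, the local normal form of Guillemin--Sternberg and Marle. No result of \cite{Zim} is assumed, but several ideas come from there. These are the patching in Lemma \ref{patching} (see also \cite[Section~5]{KTZ}), the form of the collapsing maps (\ref{collapse}), and the charts in Section \ref{orbit_section}, which go back to Sjamaar and Lerman \cite{SL}. Our tangency condition is a weak form of Mather's condition on distance functions. For normal crossings divisors, smooth weak retractions were constructed earlier by Fernando and Ghiloni \cite{FG}.

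\subsection{Outline}
Sections \ref{euler_section} and \ref{strat_section} contain definitions and elementary lemmas. The two observations above are carried out in Sections \ref{tubes_section} and \ref{retraction_section}, which prove Theorem \ref{main_thm}. Section \ref{orbit_section} treats momentum maps. Section \ref{control_section} is a supplement, in which we also reprove the existence of commutative tangential control data.

\section{Euler-like vector fields and tubes}\label{euler_section}
Submanifolds are embedded, and a map \emph{preserves} a set if it sends the set into itself. In this section $N$ is an invariant submanifold which is closed in $M$.

\begin{definition}
A vector field $V$ is \textbf{Euler-like along $N$} if it vanishes on $N$ and, whenever a smooth function $f$ vanishes on $N$, the function $\L_Vf-f$ vanishes there to second order.
\end{definition}

This condition is local. It survives patching by a partition of unity, since $\sum\varphi_a\L_{V_a}f-f=\sum\varphi_a(\L_{V_a}f-f)$, and likewise it survives averaging over $G$.

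\begin{lem}\label{correction}
Let $V$ be Euler-like along $N$, let $W$ be a vector field tangent to $N$, and let $u$ be a function vanishing on $N$. Then $V-uW$ is Euler-like along $N$.
\end{lem}
\begin{proof}
If $f$ vanishes on $N$, then so do both factors of $u\cdot\L_Wf$.
\end{proof}

\begin{thm}[{\cite{BLM}, \cite[Section~3]{Mei}}]\label{blm}
Let $V$ be invariant and Euler-like along $N$. There are an invariant open neighbourhood $O$ of the zero section in the normal bundle of $N$ and an equivariant open embedding $\Phi:O\to M$ which is the identity on $N$ and takes the Euler vector field of the bundle to $V$.
\end{thm}

\begin{definition}
A \textbf{tube} around $N$ in $M$ is an invariant open set $T\supset N$, identified with the set $\{|v|^2<3\}$ in a $G$-vector bundle over $N$ with an invariant fiber metric. The identification must be an equivariant diffeomorphism which is the identity on $N$, and the sets $\{|v|^2\leq a\}$, $a<3$, must be closed in $M$.
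\end{definition}

A tube carries the function $\rho(v)=|v|^2$, the maps $m^t(v)=tv$, defined when $t\geq0$ and $t^2\rho(v)<3$, and the Euler vector field $E$. The flow of $E$ is $m^{\exp(t)}$, and $\L_E\rho=2\rho$.

\begin{lem}\label{tube_lemma}
If $V$ is invariant and Euler-like along $N$, then every neighbourhood of $N$ contains a tube $T$ with $E=V|_T$.
\end{lem}
\begin{proof}
Take $\Phi$ from Theorem \ref{blm}. Choose a neighbourhood $A$ of $N$ which is closed in $M$ and lies in both $\Phi(O)$ and the given neighbourhood. Multiply an invariant fiber metric by an invariant function on $N$ so large that $\{|v|^2<3\}\subset\Phi^{-1}(A)$. For $a<3$, the image of $\{|v|^2\leq a\}$ is closed in $\Phi(O)$ and lies in $A$, so it is closed in $M$.
\end{proof}

\begin{notation}
We fix a smooth $h:\R_{\geq0}\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\end{notation}

\section{Stratified subsets with conical fibers}\label{strat_section}
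Let $n=\dim M$. Let $C\subset M$ be closed, and let $\S$ be a partition of $C$ into invariant submanifolds, called \textbf{strata}.

\begin{definition}\label{conical_def}
Let $p$ lie in a stratum $X$ of dimension $d$. A \textbf{conical chart} at $p$ is a system of coordinates $(x,y)$ centered at $p$, ranging over a product $D^d\times D^{n-d}$ of open balls about $0$, in which:
\begin{enumerate}
\item $X$ is the set $\{y=0\}$.
\item Every other stratum $Y$ has the form $D^d\times C_Y$, where $C_Y$ may be empty and $tC_Y\subset C_Y$ for $0<t\leq1$.
\end{enumerate}
We call $(C,\S)$ \textbf{smoothly locally trivial with conical fibers} if every point of $C$ has a conical chart.
\end{definition}

\begin{rem}
In \cite{Zim}, stratifications are also locally finite and satisfy the condition of the frontier. A chart as in \cite[Definition~3.6]{Zim} therefore restricts to a conical chart in our sense. We make no other use of these two conditions. The charts need not be equivariant.
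\end{rem}

Assume that $(C,\S)$ satisfies Definition \ref{conical_def}. Call a vector field \textbf{tangential} if it is tangent to all strata, and call a tube tangential if its Euler vector field is. In a conical chart, the fields
\[
\frac{\partial}{\partial x_1},\ \dots,\ \frac{\partial}{\partial x_d},\qquad \E\coloneqq\sum_k y_k\frac{\partial}{\partial y_k}
\]
are tangential. They are independent off $X$, so every other stratum meeting the chart has dimension greater than $d$. Put
\[
X_d=\bigcup_{\dim X=d}X,\qquad C_{<d}=X_0\cup\dots\cup X_{d-1},\qquad M_d=M\setminus C_{<d}.
\]
It follows that $C_{<d}$ is closed in $M$, that $X_d$ is a closed submanifold of $M_d$, and that each stratum of dimension $d$ is open and closed in $X_d$.

\begin{lem}\label{patching}
There is an invariant tangential vector field on $M_d$ which is Euler-like along $X_d$.
\end{lem}
\begin{proof}
Take the fields $\E$ of conical charts at the points of $X_d$, and the zero field on $M_d\setminus X_d$. Patch them by a partition of unity and average over $G$.
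\end{proof}

\begin{lem}\label{flow}
Suppose that a manifold is partitioned into submanifolds and that a vector field is tangent to all of them. Then each integral curve stays in one of them. In particular, an integral curve of a tangential vector field stays in one stratum or in $M\setminus C$.
\end{lem}
\begin{proof}
By uniqueness of integral curves, the set of times spent in each submanifold is open. These sets partition an interval.
\end{proof}

\section{Tubes tangent to sphere bundles}\label{tubes_section}
For a tube $T_d$ around $X_d$ in $M_d$, with data $\rho_d,m_d^t,E_d$, write
\[
B_d=\{\rho_d<1\},\qquad S_d=\{\rho_d=1\}.
\]

\begin{prop}\label{key}
Every neighbourhood of $C$ contains tangential tubes $T_d$ around $X_d$ in $M_d$, for $0\leq d\leq n$, such that $E_d$ is tangent to $S_i\cap T_d$ whenever $i<d$.
\end{prop}
\begin{proof}
Suppose that $T_0,\dots,T_{d-1}$ have been chosen. Let $V_0$ be the vector field on $M_d$ given by Lemma \ref{patching}, and for $i=0,\dots,d-1$ define
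\begin{equation}\label{gram_schmidt}
V_{i+1}=V_i-\tfrac12\,h(\rho_i)\,(\L_{V_i}\rho_i)\,E_i .
\end{equation}
The last term extends smoothly by zero to $M_d$, because $\{\rho_i\leq2\}$ is closed in $M_i\supset M_d$.

Each $V_i$ is invariant and tangential. If $V_i$ is Euler-like along $X_d$, then so is $V_{i+1}$ by Lemma \ref{correction}, since $\L_{V_i}\rho_i$ vanishes on $X_d$ and $E_i$ is tangent to $X_d$.

On $S_i$ we have $h(\rho_i)=1$ and $\L_{E_i}\rho_i=2$, hence $\L_{V_{i+1}}\rho_i=0$. So $V_{i+1}$ is tangent to $S_i$. If $V_i$ is tangent to $S_0,\dots,S_{i-1}$, then so is $V_{i+1}$, because $E_i$ is. Therefore $V_d$ is tangent to $S_0,\dots,S_{d-1}$. Lemma \ref{tube_lemma}, applied to $V_d$ on $M_d$, gives $T_d$.
\end{proof}

\section{The smooth weak deformation retraction}\label{retraction_section}

\begin{thm}\label{main_thm}
Let $(C,\S)$ be smoothly locally trivial with conical fibers. Every neighbourhood of $C$ contains an invariant open neighbourhood $U$ of $C$ for which there is a smooth equivariant homotopy $F:[0,1]\times M\to M$ satisfying (\ref{goal}).
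\end{thm}
\begin{proof}
Take the tubes of Proposition \ref{key} and put
\[
U_d=B_0\cup\dots\cup B_d,\qquad U_{-1}=\emptyset,\qquad U=U_n .
\]
The invariant closed sets $C_{<d}$ and $M\setminus U_{d-1}$ are disjoint. Choose an invariant smooth $\psi_d:M\to[0,1]$ which is $0$ near the first and $1$ on the second. For $t\in[0,1]$ define
\begin{equation}\label{collapse}
f_d^t(v)=
\begin{cases}
m_d^{\,1-t\,\psi_d(v)\,h(\rho_d(v))}(v) & v\in T_d,\\
v & v\notin T_d.
\end{cases}
\end{equation}
Only points of $\operatorname{supp}\psi_d\cap\{\rho_d\leq2\}$ move, and this subset of $T_d$ is closed in $M$. So $f_d$ is a smooth equivariant homotopy of $M$, with $f_d^0=\Id$.

\begin{claim_nn}
Each $f_d^t$ preserves $C$ and $U_d$, and $f_d^1(C\cup U_d)\subset C\cup U_{d-1}$.
\end{claim_nn}

A point of $T_d$ is either sent into $X_d\subset C\cap B_d$ or moved inwards along an integral curve of $E_d$. By Lemma \ref{flow}, such a curve cannot leave $C$. Nor can it leave $B_i$ for $i<d$: apply the same lemma to the partition of $T_d$ into the hypersurface $T_d\cap S_i$ and the open sets $T_d\cap B_i$ and $T_d\setminus\{\rho_i\leq1\}$. Hence
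\[
f_d^t(C)\subset C,\qquad f_d^t(U_{d-1})\subset U_{d-1}\cup X_d,\qquad f_d^t(B_d)\subset B_d .
\]
On $B_d\setminus U_{d-1}$ we have $\psi_d=h(\rho_d)=1$, so there $f_d^1=m_d^0$ takes values in $X_d$. This proves the claim.

Now run $f_n,\dots,f_0$ one after the other. That is, choose smooth $\tau_d:[0,1]\to[0,1]$ equal to $0$ for $t\leq\frac{n-d}{n+1}$ and to $1$ for $t\geq\frac{n-d+1}{n+1}$, and set
\[
F^t=f_0^{\tau_0(t)}\circ\dots\circ f_n^{\tau_n(t)} .
\]
This homotopy is smooth and equivariant, starts at the identity and preserves $C$. Each $F^t$ has the form $f_d^s\circ f_{d+1}^1\circ\dots\circ f_n^1$, so the claim gives $F^t(U)\subset C\cup U_d\subset U$. It also gives $F^1(U)\subset C\cup U_{-1}=C$.
\end{proof}

\begin{rem}\label{subspaces}
Let $C'\subset C$ be a closed union of strata. Form $X_d$ and $M_d$ from $C'$, but let ``tangential'' still refer to all strata of $C$. The same proof gives a homotopy satisfying (\ref{goal}) for $C'$ which also preserves $C$. It restricts to $C$ and descends to $C/G$. This recovers the retractions onto stratified subspaces in \cite[Sections~6 and~8]{Zim}, including those in reduced spaces.
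\end{rem}

\begin{rem}
Conical charts served only to show that the $C_{<d}$ are closed, that the $X_d$ are submanifolds, and that Lemma \ref{patching} holds. So the proof also applies to Whitney's example $xy(y-x)(y-(3+z)x)=0$, $|z|<1$, which is not smoothly locally trivial. Along the $z$-axis one uses the field $x\,\partial/\partial x+y\,\partial/\partial y$.
\end{rem}

\section{Orbit types and momentum maps}\label{orbit_section}
Let $(M,\omega)$ be a Hamiltonian $G$-space. Identify $\g^*$ with $\g$ by an invariant inner product, so that the momentum map is an equivariant map $\mu:M\to\g$ with $d\langle\mu,\eta\rangle=\iota_{\eta_M}\omega$ for $\eta\in\g$. Put $C=\Crit\norm{\mu}^2$. At a point $p$ we have $d\norm{\mu}^2=2\iota_{\mu(p)_M}\omega$, and therefore
\begin{equation}\label{criterion}
p\in C\iff\mu(p)\text{ lies in the Lie algebra of the stabilizer }G_p.
\end{equation}
For a closed subgroup $L\subset G$, let $C_{(L)}$ consist of the points of $C$ whose stabilizer is conjugate to $L$. Let $\S$ be the partition of $C$ into the sets $G\cdot Z$, where $Z$ is a connected component of some $C_{(L)}$.

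\begin{thm}\label{momentum_thm}
The pair $(C,\S)$ is smoothly locally trivial with conical fibers, and $\mu^{-1}(0)$ is a closed union of strata. Hence $\Crit\norm{\mu}^2$ and $\mu^{-1}(0)$ are $G$-equivariant neighbourhood smooth weak deformation retracts.
\end{thm}

Fix $p\in C$. Put $H=G_p$, $\beta=\mu(p)$ and $\m=\g_\beta\cap\h^\perp$, where $\g_\beta$ is the centralizer of $\beta$. We use the following part of the local normal form \cite{GS,Mar}; see also \cite[Section~7]{HoK}. There is a symplectic representation $(W,\omega_W)$ of $H$ such that an invariant neighbourhood of $p$ is equivariantly diffeomorphic to a neighbourhood of the zero section in $G\times_H(\m\times W)$, with $p=[1,0,0]$ and
\[
\mu([g,\xi,w])=\operatorname{Ad}_g\bigl(\beta+\xi+Q(w)\bigr).
\]
Here $Q:W\to\h$ is given by $\langle Q(w),\eta\rangle=\frac12\omega_W(\eta w,w)$. By (\ref{criterion}) we have $\beta\in\h$. Since $H$ fixes $\beta$, it is central in $\h$.

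The following description of $C$ comes from \cite[Section~7]{HoK}. We include a direct proof.

\begin{lem}\label{crit_local}
For small $(\xi,w)$, the point $[g,\xi,w]$ lies in $C$ if and only if $\xi=0$, $\beta w=0$ and $Q(w)=0$.
\end{lem}
\begin{proof}
We may take $g=1$. The stabilizer of $[1,\xi,w]$ is the stabilizer of $(\xi,w)$ in $H$. So by (\ref{criterion}), the point is critical exactly when
\[
\xi=0\qquad\text{and}\qquad\beta w+Q(w)w=0 .
\]
The stated conditions imply this. Conversely, applying $\beta$ to the second equation shows that $u=\beta w$ satisfies $\beta u=-Q(w)u$. The operator $\beta$ is skew for an $H$-invariant inner product on $W$, hence injective on its own image. Thus $|\beta u|\geq c|u|$, with $c>0$ independent of $w$. For small $w$ the operator norm of $Q(w)$ is less than $c$, which forces $u=0$. Then $Q(w)w=0$, and $\norm{Q(w)}^2=\frac12\omega_W(Q(w)w,w)=0$.
\end{proof}

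\begin{proof}[Proof of Theorem \ref{momentum_thm}]
Write $W=W^H\oplus W'$ with $W'$ invariant, and let $\sigma$ be a local section of $G\to G/H$ through $1$. Parametrize a neighbourhood of $p$ by
\[
[\sigma(a),\xi,w_0+w'],\qquad x=(a,w_0)\in G/H\times W^H,\qquad y=(\xi,w')\in\m\times W',
\]
with $x$ and $y$ in small coordinate balls. By Lemma \ref{crit_local}, this point lies in $C$ exactly when $\xi=0$, $\beta w'=0$ and $Q(w')=0$. Its stabilizer is then conjugate to $H_{w'}$.

So each $C_{(L)}$ is preserved when we vary $x$ or multiply $y$ by $t\in(0,1]$. These operations move points along paths, so they preserve each member of $\S$ as well. If $w'\neq0$, then $H_{w'}$ is a proper closed subgroup of $H$. It has smaller dimension or fewer components, so it is not conjugate to $H$. Hence the member of $\S$ through $p$ is $\{y=0\}$ in this chart. As $p$ was arbitrary, the members of $\S$ are submanifolds and these charts are conical.

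Lemma \ref{crit_local} also shows that $\norm{\mu}$ is locally constant on $C$. So the closed set $\mu^{-1}(0)\subset C$ is a union of strata, and the same charts are conical for it. Now apply Theorem \ref{main_thm} to both sets.
\end{proof}

\section{Recovering commutative control data}\label{control_section}
The proof of the retraction theorems is complete. Since commutative control data have uses of their own, we show that \cite[Theorems~4.1 and~5.1]{Zim} can also be reached quickly with tubes. The ideas of Steps 1 and 2 below are Zimhony's \cite[Subsections~4.2 and~5.1]{Zim}, the second inspired by \cite{Gor}. What changes is the arrangement. There is a single induction, shrinking is mere restriction, and the separation properties come out at the end without preparation.

\begin{thm}\label{control_thm}
Let $(C,\S)$ be smoothly locally trivial with conical fibers. Each stratum $X$, of dimension $d$ say, has an equivariant tubular neighbourhood $T_X\subset M_d$, modelled on the whole normal bundle, with scalar multiplication $m_X^t$ and an invariant squared norm $\rho_X$, such that:
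\begin{enumerate}
\item The Euler vector field of $T_X$, extended by zero, is smooth and tangential on $M_d$. The sets $\{\rho_X\leq a\}$ are closed in $M_d$, and $m_X^0$ extends smoothly to a neighbourhood of $\overline{T_X}\cap M_d$.
\item The sets $\overline{T_X}\cap M_d$, for $\dim X=d$, are pairwise disjoint.
\item If $\dim X<\dim Y$, $s>0$ and $t\geq0$, then on $T_X\cap T_Y$
\[
m_X^0m_Y^t=m_X^0,\quad\rho_Xm_Y^t=\rho_X,\quad\rho_Ym_X^s=\rho_Y,\quad m_X^sm_Y^t=m_Y^tm_X^s .
\]
\item If $T_X$ meets $Y$, or meets $T_Y$ with $\dim X<\dim Y$, then $X$ meets $\overline Y$.
\end{enumerate}
\end{thm}

Under the condition of the frontier, this is $G$-equivariant commutative tangential control data in the sense of \cite[Subsection~3.1]{Zim}.

\subsection{Commuting tubes}
For a tube $T_i$ around $X_i$ in $M_i$, put $q_i=(m_i^0,\rho_i)$.

\begin{definition}\label{commute_def}
Tangential tubes $T_i,T_j$ with $i<j$ \textbf{pre-commute} if $Dq_i\cdot E_j=0$ on $T_i\cap T_j$. They \textbf{commute} if moreover $\L_{E_i}\rho_j=0$ and $[E_i,E_j]=0$ there.
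\end{definition}

These conditions integrate as follows. If the tubes pre-commute, then a segment $t\mapsto m_j^t(v)$, $t\geq0$, which meets $T_i$ lies in one fiber of $q_i$, because the set of times spent in a fiber is open and closed. If they commute, then in the same way a curve $s\mapsto m_i^s(v)$, $s>0$, which meets $T_j$ lies in one level set of $\rho_j$. Here we use that the curve stays in $M_j$, by Lemma \ref{flow}. So both flows preserve $T_i\cap T_j$, and $m_i^s$ commutes there with $m_j^t$ for $s>0$, $t\geq0$, wherever these maps are defined.

In particular, for pairwise commuting tubes, all $i,k$ and $s>0$,
\begin{equation}\label{fibers}
q_k(v)=q_k(v')\implies q_k(m_i^sv)=q_k(m_i^sv')
\end{equation}
whenever $m_i^sv$ and $m_i^sv'$ are defined. Indeed, $m_i^s$ leaves $q_k$ unchanged if $k<i$, and the case $k=i$ is clear. If $k>i$, it leaves $\rho_k$ unchanged and commutes with $m_k^0$.

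\begin{prop}\label{commuting}
There are tangential tubes $T_0,\dots,T_n$ which commute pairwise.
\end{prop}
\begin{proof}
Suppose that $T_0,\dots,T_{d-1}$ commute pairwise. To \emph{shrink} them means to replace each $T_i$ by $B_i$ and $\rho_i$ by $3\rho_i$. The shrunken tubes still commute.

\underline{Step 1: a pre-commuting tube.}
First, $q_j$ restricts to a submersion on $X_d\cap T_j$ for $j<d$. In a conical chart at a point of $X_j$, the map $Dm_j^0$ sends the tangential fields $\partial/\partial x_k$ to a basis at that point, hence also nearby. So $m_j^0|_{X_d}$ is a submersion near $X_j$. Since $m_j^s$ preserves strata for $s>0$ and $m_j^0m_j^s=m_j^0$, it is a submersion on all of $X_d\cap T_j$. Finally, $E_j$ is tangent to $X_d$ and $Dq_j\cdot E_j=(0,2\rho_j)$.

We seek an invariant tangential field $V$ on $M_d$, Euler-like along $X_d$, with $Dq_i\cdot V=0$ on $B_i$ for all $i<d$. Patching and averaging as in Lemma \ref{patching}, it suffices to find such a field near each $p\in X_d$, without invariance. Indices $i$ with $p\notin T_i$ impose no condition near $p$. If no index remains, take the field $\E$ of a conical chart at $p$.

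Otherwise let $j<d$ be the largest index with $p\in T_j$, and let $u_1,\dots,u_{j+1}$ be the components of $q_j$ in local coordinates. By the submersion property, near $p$ there are smooth combinations $W_a$ of the fields $\partial/\partial x_k$ of a conical chart at $p$ with $\L_{W_a}u_b=\delta_{ab}$. Put
\[
V=\E-\sum_a(\L_\E u_a)\,W_a .
\]
This field is tangential, is Euler-like by Lemma \ref{correction}, and is annihilated by $Dq_j$. For $i<j$ with $p\in T_i$ it is annihilated by $Dq_i$ too, as $q_i=q_i\circ m_j^0$ near $p$.

Apply Lemma \ref{tube_lemma} to the patched field and shrink $T_0,\dots,T_{d-1}$. We get a tangential tube $(T,\rho,m^t)$ around $X_d$ which pre-commutes with all of them.

\underline{Step 2: conjugation.}
Call such a tube \emph{$k$-homogeneous} if, for $0<r\leq1$, the restriction of $m_k^r$ to $T\cap B_k$ takes values in $T$, leaves $\rho$ unchanged and commutes with the maps $m^t$. Fix $i<d$, and define on $M_d$
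\[
s=\rho_i^{-h(\rho_i)/2},\qquad R(v)=m_i^{s(v)}(v),
\]
where $s=1$ and $m_i^1=\Id$ outside $T_i$. Since $s^2\rho_i\leq\max(1,\rho_i)$, the map $R:M_d\to M_d$ is well defined. It is smooth and equivariant, and it preserves strata. Put
\[
\widetilde T=R^{-1}(T),\qquad\widetilde\rho=\rho\circ R,\qquad\widetilde m^t(v)=m_i^{1/s(v)}\,m^t\,m_i^{s(v)}(v).
\]
Because $m^t$ leaves $\rho_i$ unchanged, $\widetilde m^t$ is well defined and leaves $s$ unchanged. The map $v\mapsto(\widetilde m^0v,Rv)$ is a diffeomorphism from $\widetilde T$ to the pullback of the disk bundle $T$ by $R|_{X_d}$, with inverse $(p,v')\mapsto m_i^{1/s(p)}(v')$. The sets $R^{-1}(\{\rho\leq a\})$ are closed in $M_d$. So $\widetilde T$ is a tube with data $\widetilde\rho,\widetilde m^t$. It is tangential, and by (\ref{fibers}) it pre-commutes with $T_0,\dots,T_{d-1}$.

On $B_i\cap M_d$ we have $s\circ m_i^r=s/r$ and $R\circ m_i^r=R$, so $\widetilde T$ is $i$-homogeneous. If $T$ is $k$-homogeneous for some $k\neq i$, then so is $\widetilde T$. This is because $R$ preserves $B_k$, while $m_k^r$ leaves $s$ unchanged and commutes with the scalar multiplications of $T_i$.

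Perform this replacement for $i=0,\dots,d-1$ in turn. The resulting tube $T_d$ is $k$-homogeneous for all $k<d$. After one more shrinking, $T_0,\dots,T_{d-1}$ commute with it.
\end{proof}

\subsection{Proof of Theorem \ref{control_thm}}
Take the tubes of Proposition \ref{commuting}. Let $\chi:\R_{\geq0}\to[0,1]$ be smooth, equal to $1$ near $0$ and positive exactly on $[0,1)$. The solution of $r\chi(r)\lambda'(r)=\lambda(r)$ with $\lambda(r)=r$ near $0$ is a diffeomorphism $[0,1)\to[0,\infty)$, since $1/\chi$ is not integrable near $1$. Hence
\[
v\mapsto\sqrt{\lambda(\rho_d(v))/\rho_d(v)}\;v
\]
identifies $B_d$ with the whole vector bundle, which is canonically the normal bundle of $X_d$. Under this identification the squared norm is $\lambda(\rho_d)$ and the Euler vector field is $\chi(\rho_d)E_d$. For a stratum $X\subset X_d$, let $T_X$ be the part of $B_d$ over $X$, with this structure.

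The closure of $T_X$ in $M_d$ is the part of $\{\rho_d\leq1\}$ over $X$, which gives (1) and (2). Since $\L_{E_i}\rho_j=0$ for $i\neq j$, the equations of Definition \ref{commute_def} persist for the fields $\chi(\rho_d)E_d$ and the functions $\lambda(\rho_d)$. They integrate to (3). For (4), if $v\in T_X\cap Y$, then $m_X^0(v)\in X\cap\overline Y$ by Lemma \ref{flow}. If $v\in T_X\cap T_Y$ with $\dim X<\dim Y$, then $m_Y^0(v)\in T_X\cap Y$, and the first case applies. \qed

\end{document}
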